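\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ag}{\mathcal E}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\SCW}{\mathcal{SCW}}
\newcommand{\Law}{\mathscr L}
\newcommand{\FFP}{\mathbf{FP}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\fp}[1]{{\mathbf #1}}
\newcommand{\tA}{\tau_{\mathrm A}}
\newcommand{\tH}{\tau_{\mathrm H}}
\newcommand{\tHK}{\tau_{\mathrm{HK}}}
\newcommand{\tOS}{\tau_{\mathrm{OS}}}
\newcommand{\tM}{\tau_{\mathrm{Markov}}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\newtheorem{theorem}{Theorem}
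\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A note on where the adapted topologies are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Backhoff--Bartl--Beiglb\"ock--Eder \cite{BBBE} and Pammer \cite{Pa}, all adapted topologies coincide on processes that have finitely many time steps and carry their natural filtration. We drop both assumptions. For arbitrary filtered processes, indexed by any interval of $\mathbb Z$, we give necessary and sufficient conditions on the limit under which convergence in the Aldous, Hoover--Keisler, Hellwig, Markov or causal topology implies convergence in adapted Wasserstein distance. For Aldous' topology the condition is the predictable representation property of the prediction process, and for Hellwig's it is extremality in the convex order. An infinite past adds exactly one condition, standardness in the sense of Vershik. We also show that optimal stopping problems with independent noise in the costs generate the Hoover--Keisler topology on all filtered processes.

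\medskip
\noindent\emph{keywords:} adapted weak topology; predictable representation; standard filtrations
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The law of a stochastic process does not say what an observer knows about the future at a given time. Adapted topologies refine weak convergence so as to record this knowledge. Let $T\subseteq\mathbb Z$ be an interval with at least two points, finite or not, and let $\X:=\prod_{t\in T}\X_t$, where the $(\X_t,d_t)$ are Polish metric spaces. We normalize $d_t\le 2^{-|t|}$, put $d(x,y):=\sum_t d_t(x_t,y_t)$ and fix a point $o\in\X$. For a Polish space $S$, the set $\Pc(S)$ of Borel probabilities carries the weak topology, and $m(f):=\int f\,dm$.

For finite $T$, Backhoff et al.\ \cite{BBBE} proved that the adapted topologies proposed in the literature coincide on processes with their natural filtration. Pammer \cite{Pa} gave a proof by compactness, added further topologies to the list, and showed that three of them coincide for general filtrations. The time set $\N$ is treated in an appendix of Bartl et al.\ \cite{BBP}, and continuous time in \cite{BBPSZ}. On the other hand, an example in \cite{BBP} shows that the topologies do not all coincide for general filtrations.

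In this note we determine the processes at which they do. No assumption is made on the filtrations, on the approximating processes or on $T$, and the conditions we obtain are necessary as well as sufficient.

\subsection{Filtered processes and their couplings}

A \emph{filtered process} $\fp X=(\Omega,(\F_t)_{t\in T},\F,\P,X)$ is a filtered probability space together with an adapted process with paths in $\X$. We write $\F_\infty:=\bigvee_t\F_t$, add the superscript $\fp X$ where needed, and understand $\sigma$-algebras up to null sets. The \emph{prediction processes} of $\fp X$ are
\[
 \pp^0:=X,\qquad \pp^r:=\big(\Law(\pp^{r-1}|\F_t)\big)_{t\in T},\qquad \pp:=(\pp^r)_{r\ge0}.
\]
They take values in the Polish spaces $\M_0:=\X$, $\M_r:=\Pc(\M_{r-1})^T$ and $\M:=\prod_r\M_r$. Following \cite{HK,BBP}, we identify filtered processes for which $\pp$ has the same law, and denote the set of equivalence classes by $\FFP$. The natural filtration of $\pp$ is the \emph{intrinsic filtration} of $\fp X$, see \cite{Ho92}.

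For $n\in\N\cup\{\infty\}$ we abbreviate the last $n$ states and the one-step prediction by
\[
 W^n_t:=(X_s)_{s\in T,\ t-n<s\le t},\qquad K_t:=\Law(X_{t+1}|\F_t).
\]
The process is \emph{$n$-th order Markov} if $K_t$ is $\sigma(W_t^n)$-measurable whenever $t,t+1\in T$. For $n=\infty$ it is called \emph{plain}; it is then equivalent to $X$ with its natural filtration.

A \emph{coupling} of $\fp X,\fp Y\in\FFP$ is a pair of representatives on one probability space. It is \emph{causal at $t$} (from $\fp X$ to $\fp Y$) if $\F^{\fp X}_\infty$ and $\F^{\fp Y}_t$ are conditionally independent given $\F^{\fp X}_t$. It is \emph{bicausal at $t$} if this also holds with the roles exchanged. When no time is mentioned, the condition is required for all $t\in T$.

\subsection{Adapted topologies}

We consider the following topologies on $\FFP$.

\begin{enumerate}[leftmargin=3.2em]
\item[(HK)] The topology $\tHK$ of Hoover--Keisler \cite{HK} is generated by the map $\fp X\mapsto\Law(\pp)$. Its version $\tHK^r$ of rank $r\in\N=\{1,2,\dots\}$ is generated by $\fp X\mapsto\Law(\pp^0,\dots,\pp^r)$. The extended weak topology of Aldous \cite{Al} is $\tA:=\tHK^1$.

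\item[(H)] The information topology $\tH$ of Hellwig \cite{He} is generated by the laws of $\pp^1_t=\delta_{X_{\le t}}\otimes\Law(X_{>t}|\F_t)$, $t\in T$.

\item[(M)] The topology $\tM^n$ of Pammer \cite{Pa} is generated by the laws of $(W^n_t,K_t)$, where $t,t+1\in T$.

\item[(OS)] The optimal stopping topology $\tOS$ of \cite{BBBE} is generated by the values $\inf_\sigma\E[c_\sigma(X_{a:\sigma})]$. Here $[a,b]\subseteq T$ is a finite interval, $c_t\in C_b(\X_{a:t})$ for $t\in[a,b]$, and $\sigma$ runs through the stopping times with values in $[a,b]$.

We also introduce a variant $\tOS^+$. Let $(U_t)_{t\in T}$ be i.i.d., uniform on $[0,1]$ and independent of $\F_\infty$. Then $\tOS^+$ is generated by the optimal stopping values of the process $(X_t,U_t)_{t\in T}$ with the filtration $\F_t\vee\sigma(U_{\le t})$.

\item[(W)] The causal distance $\CW(\fp X,\fp Y)$ and the adapted Wasserstein distance $\AW(\fp X,\fp Y)$ are the infima of $\E[d(X,Y)]$ over causal and over bicausal couplings, see \cite{La,PP,BBP}. We put $\SCW(\fp X,\fp Y):=\max\{\CW(\fp X,\fp Y),\CW(\fp Y,\fp X)\}$. The topologies $\tau_\AW$ and $\tau_\SCW$ are induced by $\AW$ and $\SCW$. In $\tau_\CW$, the sets $\{\fp Y:\CW(\fp X,\fp Y)<\varepsilon\}$ form a neighbourhood basis of $\fp X$.
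\end{enumerate}

Directly from the definitions,
\begin{equation}\label{eq:order}
 \tM^n\subseteq\tH\subseteq\tA\subseteq\tHK^r\subseteq\tHK,\qquad \tau_\CW\subseteq\tau_\SCW\subseteq\tau_\AW .
\end{equation}
The next theorem is the one we improve. Its first part, in which $\tHK=\tau_\AW$ is due to \cite{BBP}, is used in our proofs.

\begin{theorem}[Pammer \cite{Pa}]\label{thm:known}
Let $T$ be finite.
\begin{enumerate}[label=(\arabic*)]
\item On $\FFP$ we have $\tHK=\tau_\SCW=\tau_\AW$.
\item The topologies in \eqref{eq:order} and $\tOS$ have the same trace on the $n$-th order Markov processes.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Pa} the metrics may be unbounded and the processes have finite $p$-th moment. By uniform integrability, each topology there arises from ours, for the truncated metrics, by also requiring continuity of the $p$-th moment. For finite $T$ our results carry over to that setting, because the processes we construct to prove necessity then have the same one-dimensional marginals as the given one.
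\end{remark}

\subsection{Characterizations of the points of agreement}

Two topologies \emph{agree at} $\fp X$ if they give $\fp X$ the same neighbourhoods. We write $\Ag(\tau)$ for the set of points at which $\tau$ agrees with $\tau_\AW$. We start from a local form of the compactness argument of \cite{Pa}.

\begin{lemma}\label{lem:fibre}
Let $\tau$ be generated by a family $\Phi$ of $\tHK$-continuous maps into metric spaces, and let $\fp X\mapsto\Law(X_t)$ be $\tau$-continuous for each $t$. Then every $\tHK$-open set that contains the \emph{fibre}
\[
 [\fp X]_\tau:=\{\fp Y\in\FFP:\varphi(\fp Y)=\varphi(\fp X)\text{ for all }\varphi\in\Phi\}
\]
is a $\tau$-neighbourhood of $\fp X$. In particular, $\tau$ agrees with $\tHK$ at $\fp X$ if and only if $[\fp X]_\tau=\{\fp X\}$.
\end{lemma}

This leaves two tasks: to compare $\tHK$ with $\tau_\AW$, and to decide when a fibre is a single point. The first leads to Vershik's theory of filtrations with an infinite past \cite{Ve}, which we use in the form given by \'Emery--Schachermayer \cite{ES}. A filtration $(\G_t)_{t\le b}$ is \emph{standard} if an isomorphic copy of it is immersed in a filtration generated by independent random variables. Immersion is recalled in Section~\ref{ssec:gluing}.

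\begin{definition}\label{def:standard}
Let $T$ be unbounded below. We call $\fp X$ \emph{standard} if its intrinsic filtration up to time $b$ is standard for every $b\in T$. We put $v(\fp X):=\inf\E[d(X,X')]$, where the infimum runs over the bicausal couplings of $\fp X$ with itself in which $\F_a$ and $\F_a'$ are independent for some $a\in T$.

If $T$ is bounded below, every $\fp X$ is called standard and $v(\fp X):=0$.
\end{definition}

The number $v$ is a coupling version of the quantity in Vershik's criterion. It measures exactly the failure of the first part of Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:FP}
On $\FFP$ we have
\begin{equation}\label{eq:chain}
 \tH\subseteq\tOS\subseteq\tOS^+=\tHK\subseteq\tau_\SCW\subseteq\tau_\AW .
\end{equation}
For every $\fp X\in\FFP$,
\begin{equation}\label{eq:defect}
 \max\Big\{\limsup_{k\to\infty}\AW(\fp X,\fp X^k):\fp X^k\to\fp X\text{ in }\tHK\Big\}=v(\fp X),
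\end{equation}
and $v(\fp X)=0$ if and only if $\fp X$ is standard.
\end{theorem}

For the second task we need two notions from martingale theory. A $\Pc(S)$-valued process $Z$ is a martingale if $Z(f)$ is one for all $f\in C_b(S)$. For $\mu,\nu\in\Pc(\Pc(\X))$, the convex order $\mu\le_{\rm cx}\nu$ means that some two-step martingale has the marginals $\mu$ and $\nu$.

\begin{definition}\label{def:PRP}
Let $Z$ be a $\Pc(S)$-valued martingale with natural filtration $(\G_t)$. It has the \emph{predictable representation property} if $L^1(\bigcap_t\G_t)$ and the gains
\begin{equation}\label{eq:gains}
 h\,\big(Z_t(f)-Z_s(f)\big),\qquad s<t,\quad f\in C_b(S),\quad h\in L^\infty(\G_s),
\end{equation}
together span a dense subspace of $L^1(\G_\infty)$.
\end{definition}

This property depends only on the law of $Z$. On a finite tree it says that the successors of each node are affinely independent. We can now state the main result.

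\begin{theorem}\label{thm:main}
Let $\fp X\in\FFP$, $r\in\N$, $n\in\N\cup\{\infty\}$ and $\mu_t:=\Law(\pp^1_t)$. A topology in the following list agrees with $\tau_\AW$ at $\fp X$ if and only if $\fp X$ is standard and satisfies the condition next to it.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:HK} $\tHK$: no further condition.
\item\label{it:rank} $\tHK^r$, and so $\tA$ for $r=1$: the martingale $\pp^r$ has the predictable representation property.
\item\label{it:H} $\tH$: whenever $t,t+1\in T$, the law $\mu_{t+1}$ is an extreme point of $\{\nu:\mu_t\le_{\rm cx}\nu\}$.
\item\label{it:M} $\tM^n$: whenever $t-1,t+1\in T$, the prediction $K_t$ is $\sigma(W^n_t)$-measurable.
\item\label{it:CW} $\tau_\CW$: the process $\fp X$ is plain.
\end{enumerate}
\end{theorem}

For finite $T$, the sufficiency of a plain (respectively Markov) limit is implicit in the argument of \cite{Pa}. The proof of \ref{it:rank} uses the classical links between predictable representation, extremality and immersion, see Jacod--Yor \cite{JY} and Br\'emaud--Yor \cite{BY}. Extreme points of sets as in \ref{it:H} are studied in economics by Kleiner--Moldovanu--Strack \cite{KMS} and, through couplings, by Yang--Yang \cite{YY}.

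\begin{corollary}[Where all adapted topologies are equal]\label{cor:all}
Let $\fp X\in\FFP$.
\begin{enumerate}[label=(\arabic*)]
\item The topologies $\tH$, $\tA$, $\tHK^r$, $\tHK$, $\tOS$, $\tau_\SCW$ and $\tau_\AW$ all agree at $\fp X$ if and only if $\fp X$ is standard and satisfies condition \ref{it:H} of Theorem~\ref{thm:main}.
\item They all agree at $\fp X$ with both $\tau_\CW$ and $\tM^n$ if and only if $\fp X$ is standard and $n$-th order Markov.
\item Let $\tau\subseteq\tau_\AW$ and let $\mathcal D\subseteq\FFP$ be $\tau_\AW$-dense. Then $\tau$ and $\tau_\AW$ have the same trace on $\mathcal D$ if and only if $\mathcal D\subseteq\Ag(\tau)$.
\end{enumerate}
\end{corollary}

The second item contains the second part of Theorem~\ref{thm:known}. For finite $T$ and real-valued processes, the Markov processes are dense \cite[Section~5]{BBP}. By the third item, $\Ag(\tau)$ is then the largest class containing them on which $\tau$ and $\tau_\AW$ coincide.

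\begin{example}\label{ex}
Let $T=\{1,\dots,N\}$, let $\X_t$ be a single point for $t<N$, and let $\X_N=\{0,1\}$. We identify $\pp^1_t$ with $p_t:=\P(X_N=1|\F_t)$.

(a) Let $X_N$ be a fair coin. At each time $t<N$ one observes a signal, and given $X_N$ the signals are independent and equal to $X_N$ with probability $q\in(\frac12,1)$, and to $1-X_N$ otherwise. This process is not plain, but it lies in $\Ag(\tH)$. Indeed, $p_t$ moves to two adjacent atoms of $\mu_{t+1}$. So for each atom $y$ of $\mu_{t+1}$, the function $(p-y)^+$ has the same integral under $\mu_t$ and $\mu_{t+1}$. If $\mu_{t+1}=\frac12(\nu_++\nu_-)$ with $\mu_t\le_{\rm cx}\nu_\pm$, Jensen's inequality forces the same integrals under $\nu_\pm$, and hence $\nu_\pm=\mu_{t+1}$.

From now on let $N=3$. An element of $\FFP$ is then given by the law of the random measure $\rho:=\Law(p_2|\F_1)$.

(b) Let $\rho$ be uniform on $\{0,\frac23\}$ or uniform on $\{\frac13,1\}$, each with probability $\frac12$. The tree of $p$ is binary, so the process lies in $\Ag(\tA)$. It does not lie in $\Ag(\tH)$, since $\mu_2$ is the average of $\mu_1$ and $\mu_3$.

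(c) The stopping values are $\E[\min(c_1,\int\min(c_2,\ell)\,d\rho)]$ with constants $c_1,c_2$ and affine $\ell$. Knowing them amounts to knowing the law of each single variable $\int(p-y)^\pm\rho(dp)$. Thus a deterministic $\rho$ with three atoms gives a point of $\Ag(\tOS)\setminus\Ag(\tA)$.

(d) Let $\alpha_0:=\delta_{1/4}$ and $\alpha_1:=\frac12(\delta_0+\delta_{1/2})$, let $\alpha'_j$ be the shift of $\alpha_j$ by $\frac12$, and put $\rho:=\frac12(\alpha_i+\alpha'_j)$. Each variable in (c) depends on only one of $i$ and $j$. If $i$ is a fair coin, the choices $j=i$ and $j=1-i$ therefore give different processes with the same stopping values. So the noise in $\tOS^+$ cannot be omitted.
\end{example}

With an infinite past, both equalities in the first part of Theorem~\ref{thm:known} fail, even for Markov processes.

\begin{proposition}\label{prop:strict}
Let $T=\{\dots,-1,0\}$, $\X_t=[0,1]$ and $d_t(x,y)=2^t|x-y|$. The traces on the first order Markov processes satisfy $\tHK\subsetneq\tau_\SCW\subsetneq\tau_\AW$.
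\end{proposition}

\begin{remark}
Two individual sets are not described explicitly here. The set $\Ag(\tOS)$ consists of the standard processes that are determined by their stopping values. It contains $\Ag(\tH)$, in general strictly. For $T$ unbounded below, $\Ag(\tau_\SCW)$ contains the standard processes and is in general not all of $\FFP$.
\end{remark}

\subsection{A characterization in continuous time}

The criterion for $\tHK^r$ does not depend on time being discrete. Beiglb\"ock et al.\ \cite{BPSZ} consider filtered processes on $[0,1]$ with c\`adl\`ag paths in $\R^d$ and filtrations satisfying the usual conditions. The prediction processes are taken c\`adl\`ag, and their path spaces carry the Meyer--Zheng topology. The resulting topology $\tHK$ is metrized by the adapted Wasserstein distance of \cite{BBPSZ}. In Definition~\ref{def:PRP} we now let $(\G_t)$ be the usual augmentation of the natural filtration.

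\begin{proposition}\label{prop:cont}
In this setting, let $r\in\N$. Every sequence with $\Law(\pp^r(\fp X^k))\to\Law(\pp^r(\fp X))$ converges to $\fp X$ in $\tHK$ if and only if $\pp^r(\fp X)$ has the predictable representation property.
\end{proposition}

\section{Proofs}

We first collect some tools, then compare $\tHK$ with $\tau_\AW$, and then compute the fibres.

\subsection{Immersion, gluing and restriction}\label{ssec:gluing}

A filtration $(\G_t)$ is \emph{immersed} in $(\F_t)$ if $\G_t\subseteq\F_t$ and $\E[\xi|\F_t]=\E[\xi|\G_t]$ for all $t$ and all $\xi\in L^\infty(\G_\infty)$. If $X$ is adapted to such a filtration, then by induction on the rank, replacing $(\F_t)$ by $(\G_t)$ does not change $\pp$. A coupling that is causal at $t$ remains so when both filtrations are replaced by immersed ones.

The $t$-th marginal of $\pp^{r+1}_t$ is the Dirac measure at $\pp^r_t$. Hence
\begin{equation}\label{eq:lower}
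 \pp^j_t\text{ is a fixed Borel function of }\pp^r_t\qquad\text{for }j\le r.
\end{equation}
A bounded Borel function of $\pp^0,\dots,\pp^r$ is thus of the form $g(\pp^r)$, and its conditional expectation given $\F_t$ is $\pp^{r+1}_t(g)$. So the intrinsic filtration is immersed in $(\F_t)$. Consequently $\fp X$ has a \emph{canonical} representative on $(\M,\Law(\pp))$ with the coordinate filtration, and every causal or bicausal coupling induces one of the canonical representatives.

Now consider representatives for which $\Omega$ is standard Borel and $\F_\infty$ is its Borel $\sigma$-algebra. As in \cite{Pa}, we glue a coupling of $\fp X,\fp Y$ and a coupling of $\fp Y,\fp Z$ by making $\fp X$ and $\fp Z$ conditionally independent given $\F^{\fp Y}_\infty$. Then
\begin{equation}\label{eq:glue}
 \E[\eta|\F^{\fp X}_\infty]=\E\big[\E[\eta|\F^{\fp Y}_\infty]\,\big|\,\F^{\fp X}_\infty\big],\qquad\eta\in L^\infty(\F^{\fp Z}_t).
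\end{equation}
Causality at $t$ from $\fp X$ to $\fp Z$ means that the left side is always $\F^{\fp X}_t$-measurable. So gluing preserves causality at $t$, in either direction, and this gives the triangle inequalities. Each such representative is bicausally coupled with the canonical one through the map $\pp$. The distances may therefore be computed with any fixed representatives of this kind.

The next lemma is the compactness theorem of Hoover \cite{Ho91} and \cite{BBP}, for our time sets.

\begin{lemma}\label{lem:compact}
The space $(\FFP,\tHK)$ is separable and metrizable. If $(\Law(X^k_t))_k$ is tight for every $t$, then $(\fp X^k)_k$ has a $\tHK$-convergent subsequence.
\end{lemma}

\begin{proof}
The space is a subspace of $\Pc(\M)$. A family of random probability measures is tight if their means are tight, and the mean of $\pp^r_t$ is $\Law(\pp^{r-1})$. By induction on $r$, the laws of $\pp(\fp X^k)$ are tight. Let $P$ be a limit point, and write $z^r_t$ for the coordinates on $\M$. The identities
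\[
 \E\big[\big(f(z^{r-1})-z^r_t(f)\big)\,h\big]=0,
\]
for $f\in C_b(\M_{r-1})$ and $h$ a bounded continuous function of $(z^j_s)_{j\ge0,s\le t}$, pass to the limit. They say that under $P$ the $z^r$ are the prediction processes of $z^0$ in the coordinate filtration.
\end{proof}

For a finite interval $I\subseteq T$, let $\fp X|_I$ be the process $(X_t)_{t\in I}$ with the filtration $(\F_t)_{t\in I}$. For $a\in T$, let $\AW_{\ge a}(\fp X,\fp Y)$ be the infimum of $\E[d(X,Y)]$ over the couplings that are bicausal at all $t\ge a$.

\begin{lemma}\label{lem:window}
We have $\fp X^k\to\fp X$ in $\tHK$ if and only if $\fp X^k|_I\to\fp X|_I$ in $\tHK$ for all finite intervals $I$. In this case $\AW_{\ge a}(\fp X,\fp X^k)\to0$ for every $a\in T$.
\end{lemma}

\begin{proof}
By induction, $\pp^r(\fp X|_I)$ is a continuous function of $\pp^r(\fp X)$, so restriction is continuous. For the converse it suffices, by Lemma~\ref{lem:compact}, to show that the restrictions determine $\fp X$. Let $P^0_I$ be the path that equals $X$ on $I$ and $o$ elsewhere. Put $P^r_{I,t}:=\Law(P_I^{r-1}|\F_{t_I})$, where $t_I$ is the point of $I$ nearest to $t$. The law of $(P^r_I)_{r\ge0}$ is determined by $\fp X|_I$. Since conditional expectations contract $L^1$, induction on $r$ shows that $P^r_I\to\pp^r$ in probability as $I\uparrow T$. This proves the first claim.

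Let $I$ contain $a$. By Theorem~\ref{thm:known}, the canonical representatives of $\fp X|_I$ and $\fp X^k|_I$ have bicausal couplings whose costs tend to $0$. Extend their filtrations so that they are constant after $\max I$. Each process is then coupled with the canonical representative of its own restriction, bicausally at all $t\ge\min I$. Gluing the three couplings gives
\[
 \limsup_k\AW_{\ge a}(\fp X,\fp X^k)\le\sum_{t\in T\setminus I}2^{-|t|}.
\]
Now let $I\uparrow T$.
\end{proof}

\subsection{The infinite past}

In this subsection $T$ is unbounded below. Let $D_a(\fp X,\fp Y)$ be the infimum of $\E[d(X,Y)]$ over the couplings that are bicausal at all $t\ge a$ and make $\F^{\fp X}_a$ and $\F^{\fp Y}_a$ independent. In such a coupling $\F^{\fp Y}_a$ is independent of $\F^{\fp X}_\infty$, and $\F^{\fp X}_a$ of $\F^{\fp Y}_\infty$, so it is bicausal at all times. Together with \eqref{eq:glue} this gives $v(\fp X)=\inf_aD_a(\fp X,\fp X)$ and
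\begin{equation}\label{eq:D}
 \AW(\fp X,\fp Z)\le D_a(\fp X,\fp Z)\le D_a(\fp X,\fp Y)+\AW_{\ge a}(\fp Y,\fp Z).
\end{equation}

\begin{proposition}\label{prop:defect}
Formula \eqref{eq:defect} holds.
\end{proposition}

\begin{proof}
Let $\fp X^k\to\fp X$ in $\tHK$. By Lemma~\ref{lem:window} and \eqref{eq:D} with $\fp Y=\fp X$, we have $\limsup_k\AW(\fp X,\fp X^k)\le D_a(\fp X,\fp X)$ for all $a$. It remains to attain the bound $v(\fp X)$.

Let $\fp X$ and $\fp X'$ be two copies of the canonical representative. For $s<a$ we modify $\fp X'$ to a process $\fp Y^{s,a}$. At times $t\le s$ its value is $o_t$ and its $\sigma$-algebra is trivial. At times $t>s$ its value is $X'_t$ and its $\sigma$-algebra is $\F'_{t\vee a}$. We claim that
\begin{equation}\label{eq:lowerbound}
 \liminf_{s\to-\infty}\AW(\fp X,\fp Y^{s,a})\ge D_a(\fp X,\fp X).
\end{equation}
Let $\pi_s\in\Pc(\M\times\M)$ be a bicausal coupling of $\fp X$ and $\fp Y^{s,a}$ that is optimal up to $2^s$. As a coupling of $\fp X$ and $\fp X'$, it is bicausal at all $t\ge a$. Let $\xi\in L^\infty(\F_\infty)$ and $\eta\in L^\infty(\F'_a)$. Causality at $s+1$, and causality in the other direction at $s$, give
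\[
 \E_{\pi_s}[\xi\eta]=\E_{\pi_s}\big[\E[\xi|\F_{s+1}]\,\eta\big],\qquad
 \E[\xi]\,\E[\eta]=\E_{\pi_s}\big[\E[\xi|\F_s]\,\eta\big].
\]
By backward martingale convergence, the difference of the right sides tends to $0$ as $s\to-\infty$.

Let $\pi$ be a weak limit of the $\pi_s$ along a sequence that realizes the lower limit in \eqref{eq:lowerbound}. The marginals are fixed, so expectations of products $\xi\eta$ converge along this sequence for all bounded Borel functions $\xi$ and $\eta$ of the two coordinates. Hence $\F_\infty$ and $\F'_a$ are independent under $\pi$. Causality at $t$ is the identity $\E[\xi\eta]=\E[\E[\xi|\F_t]\eta]$ for $\eta\in L^\infty(\F'_t)$, so $\pi$ is also bicausal at all $t\ge a$. As $d(X',Y^{s,a})\to0$ uniformly, \eqref{eq:lowerbound} follows.

Choose $a_k\to-\infty$ and $s_k<a_k$ with $\AW(\fp X,\fp Y^{s_k,a_k})\ge v(\fp X)-1/k$. On each finite interval the restrictions of $\fp Y^{s_k,a_k}$ and $\fp X$ eventually coincide. So $\fp Y^{s_k,a_k}\to\fp X$ in $\tHK$ by Lemma~\ref{lem:window}.
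\end{proof}

We use the following criterion of \'Emery--Schachermayer \cite{ES}. Let $\G_b$ be countably generated up to null sets. Then $(\G_t)_{t\le b}$ is standard if and only if it is \emph{I-cosy}: for all $\xi\in L^\infty(\G_b)$ and $\varepsilon>0$ there is a bicausal coupling of two copies of the filtration in which $\G_a$ and $\G'_a$ are independent for some $a$, and $\E|\xi-\xi'|<\varepsilon$.

\begin{lemma}\label{lem:standard}
We have $v(\fp X)=0$ if and only if $\fp X$ is standard.
\end{lemma}

\begin{proof}
We work with the canonical representative and call its filtration $(\G_t)$. Let $\fp X$ be standard and $\varepsilon>0$. Choose $b\in T$ with $\sum_{t\in T,t>b}2^{-|t|}<\varepsilon$. Partition $\X_{\le b}$ into finitely many Borel sets of diameter less than $\varepsilon$ and one set of probability less than $\varepsilon$. Let $\xi$ be the number of the set that contains $X_{\le b}$. Take a coupling for $\xi$ and $\varepsilon$ from the criterion, and extend it beyond $b$ by gluing, as in Lemma~\ref{lem:window}. Since $d\le3$, its cost is at most $8\varepsilon$.

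Conversely, let $\pi_k$ be couplings as in Definition~\ref{def:standard} whose costs tend to $0$. Let $\mathcal A$ be the set of bounded Borel functions $\xi$ on $\M$ with $\E_{\pi_k}|\xi-\xi'|\to0$. This is an algebra containing the constants. Because the marginals are fixed, it is closed under bounded almost sure limits. By the monotone class theorem, it consists of all bounded $\sigma(\mathcal A)$-measurable functions. It contains the bounded Lipschitz functions of $X$. It is also stable under $\E[\,\cdot\,|\G_t]$, since by bicausality
\[
 \E[\xi|\G_t]-\E[\xi'|\G'_t]=\E_{\pi_k}[\xi-\xi'\,|\,\G_t\vee\G'_t].
\]
By induction every $\pp^r$ is $\sigma(\mathcal A)$-measurable. So $\mathcal A$ contains all bounded Borel functions, and $(\G_t)_{t\le b}$ is I-cosy for every $b$.
\end{proof}

\subsection{Fibres of the adapted topologies}

The interval $T$ is again arbitrary.

\begin{proposition}\label{prop:rank}
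The $\tHK^r$-fibre of $\fp X$ is a single point if and only if $\pp^r(\fp X)$ has the predictable representation property.
\end{proposition}

\begin{proof}
Assume the property and let $\fp Y$ be in the fibre. Then $Z:=\pp^r(\fp Y)$ has it too. Let $(\G_t)$ be the natural filtration of $Z$. The conditional expectation of a gain \eqref{eq:gains} given $\F^{\fp Y}_u$ is $h(Z_{t\wedge u}(f)-Z_{s\wedge u}(f))$, which is $\G_u$-measurable. By density, $(\G_t)$ is immersed in $(\F^{\fp Y}_t)$. By \eqref{eq:lower}, $Y$ is a fixed adapted function of $Z$. So $\fp Y$ is determined by the law of $Z$, and $\fp Y=\fp X$.

Now assume that $Z:=\pp^r(\fp X)$, with natural filtration $(\G_t)$, lacks the property. By the Hahn--Banach theorem there is a nonzero $\xi=g(Z)$ with $|g|\le1$ that is orthogonal to all gains and satisfies $\E[\xi|\bigcap_t\G_t]=0$. On an extension of the probability space, let $\beta$ be a sign with $\E[\beta|\G_\infty]=\xi$, and put $\Hc_t:=\G_t\vee\sigma(\beta)$. Bounded $\Hc_s$-measurable variables have the form $h_0+\beta h$ with $h_0,h\in L^\infty(\G_s)$, and
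\[
 \E\big[\beta h\,(Z_t(f)-Z_s(f))\big]=\E\big[\xi h\,(Z_t(f)-Z_s(f))\big]=0 .
\]
Hence $Z$ is a martingale in both $(\G_t)$ and $(\Hc_t)$.

The terminal value of $Z(f)$ is $f(\pp^{r-1}(\fp X))$. So in both filtrations $Z_t$ is the conditional law of $\pp^{r-1}(\fp X)$ at time $t$. By \eqref{eq:lower}, the conditional law of $\pp^j(\fp X)$ at time $t$ is then $\pp^{j+1}_t(\fp X)$ for all $j<r$. By induction on $j$, both $(X,(\G_t))$ and $(X,(\Hc_t))$ have the same prediction processes as $\fp X$ up to rank $r$. They therefore lie in the fibre.

These two processes are distinguished by $\E|\pp^{r+1}_t(g)|$. For the first, this number is $\E|\E[\xi|\G_t]|$, which decreases to $0$ as $t$ decreases to $\inf T$. For the second it is at least $\E[\beta\xi]=\E[\xi^2]>0$ for all $t$.
\end{proof}

\begin{proposition}\label{prop:H}
The $\tH$-fibre of $\fp X$ is a single point if and only if condition \ref{it:H} of Theorem~\ref{thm:main} holds.
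\end{proposition}

\begin{proof}
Assume the condition, let $\fp Y$ be in the fibre, and put $Z:=\pp^1(\fp Y)$. For a Borel function $g\colon\Pc(\X)\to[0,1]$ let
\[
 \zeta:=\E[g(Z_{t+1})|\F^{\fp Y}_t]-\E[g(Z_{t+1})|Z_t].
\]
The densities $1\pm\zeta$ are nonnegative and $\F^{\fp Y}_t$-measurable, and they have conditional mean $1$ given $Z_t$. Under either density, $(Z_t,Z_{t+1})$ is therefore a martingale with first marginal $\mu_t$. The two second marginals average to $\mu_{t+1}$, so by extremality they are equal. This yields $0=\E[\zeta g(Z_{t+1})]=\E[\zeta^2]$. Thus $Z$ is Markov with respect to $(\F^{\fp Y}_t)$. Its natural filtration is then immersed, and $\fp Y$ is determined by the marginals and the transition kernels of $Z$.

Given two members of the fibre, select one by a fair coin whose outcome is known at all times. The resulting process is again in the fibre. Its Markov property shows that the two members have the same transition kernels $\mu_t$-almost everywhere. So they are equal.

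Conversely, suppose that $\mu_{t+1}=\frac12(\nu_++\nu_-)$ with $\nu_+\ne\nu_-$ and $\mu_t\le_{\rm cx}\nu_\pm$. Choose martingale kernels $\kappa_\pm$ from $\mu_t$ to $\nu_\pm$, and $\kappa_s$ from $\mu_s$ to $\mu_{s+1}$ for $s\ne t$. Let $(Z_s)_{s\le t}$ be the Markov chain with marginals $\mu_s$ and kernels $\kappa_s$, and let $\beta$ be an independent fair sign. Continue the chain with $\kappa_\beta$ at time $t$ and with the $\kappa_s$ afterwards. Then $Z_s\sim\mu_s$ for all $s$. Moreover, $Z$ is a martingale in its natural filtration $(\G_s)$ and in $\Hc_s:=\G_s\vee\sigma(\beta)$.

Since $Z_s\sim\mu_s$, the $s$-th marginal of $Z_s$ is a Dirac measure, say at $Y_s$. By the martingale property, the $s$-th marginal of $Z_u$ is also $\delta_{Y_s}$ for $u\ge s$. So $Z_u(f)=f(Y)$ whenever $f$ depends only on the coordinates up to $u$. It follows that $Z$ is the first prediction process of $Y$ in both filtrations, and we obtain two members of the fibre.

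Take a bounded $g$ with $\nu_+(g)\ne\nu_-(g)$. As $\beta$ is independent of $\G_t$, the variable $\E[g(Z_{t+1})|\Hc_t]$ is not $\G_t$-measurable. Its $L^2$-norm therefore exceeds that of $\E[g(Z_{t+1})|\G_t]$. So the laws of $\pp^2$ differ for the two members.
\end{proof}

\begin{proposition}\label{prop:M}
The $\tM^n$-fibre of $\fp X$ is a single point if and only if condition \ref{it:M} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
We write $W_t$ for $W^n_t$. The condition says that $K_t=k_t(W_t)$ for certain kernels $k_t$, and this identity then holds for every $\fp Y$ in the fibre. If $T$ has no minimum, $\fp Y$ is plain, and its law is determined by the kernels and the laws of the $W_t$. If $T$ has a minimum $a$, the process $((Y_a,K_a),Y_{a+1},\dots)$ generates an immersed filtration, and its law is determined by the kernels and the law of $(Y_a,K_a)$. In both cases $\fp Y=\fp X$.

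Conversely, suppose that $u-1,u+1\in T$ and that $K_u$ is not $\sigma(W_u)$-measurable. Choose Borel maps $g_t$ such that $(W_t,g_t(W_t,U))\sim(W_t,K_t)$ for an independent uniform variable $U$. By Kolmogorov's theorem there is a process $Y$ whose windows, again denoted by $W_t$, have the same laws as those of $X$, and for which
\[
 \Law(Y_{t+1}|Y_{\le t})=\int_0^1g_t(W_t,x)\,dx.
\]
Given $Y$, draw variables $U_t$ independently, each from a law depending only on $(W_t,Y_{t+1})$, in such a way that $(W_t,U_t,Y_{t+1})$ has the law $\Law(W_t)(dw)\,dx\,g_t(w,x)(dy)$. Given $(Y_{\le t},U_{<t})$, the pair $(U_t,Y_{t+1})$ then has the law $dx\,g_t(W_t,x)(dy)$.

Put $\G_t:=\sigma(Y_{\le t},U_{\le t})$. Let $(\Hc_t)$ be the same filtration, except that $\Hc_{u-1}:=\G_{u-1}\vee\sigma(U_u)$. As $U_u$ is independent of $(Y_{\le u},U_{<u})$, the one-step predictions of $Y$ are $K_t=g_t(W_t,U_t)$ in both filtrations. We obtain two members of the fibre.

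Suppose that they are equal in $\FFP$. For bounded Borel $\varphi$, the conditional expectations of $\varphi(W_u,K_u)$ given $\G_{u-1}$ and given $\Hc_{u-1}$ then have the same $L^2$-norm, so they coincide. Since $U_u$ is independent of $\G_{u-1}$, it is independent of $(W_u,K_u)$. But then
\[
 K_u(f)=\E[K_u(f)|W_u,U_u]=\E[K_u(f)|W_u]
\]
for all bounded $f$, which contradicts the choice of $u$.
\end{proof}

\begin{proposition}\label{prop:OS}
For every $\fp X$ we have $[\fp X]_{\tOS}\subseteq[\fp X]_{\tH}$ and $[\fp X]_{\tOS^+}=\{\fp X\}$.
\end{proposition}

\begin{proof}
The law of a bounded variable $\xi$ is determined by the numbers $\E[\min(\gamma,\xi)]$, $\gamma\in\R$. Let $f\in C_b(\X)$ depend on the coordinates in a finite interval $[a,b]$, and let $t\in[a,b]$. Then $\E[\min(\gamma,\pp^1_t(f))]$ is a stopping value. If $t<b$, take $c_t=\gamma$ and $c_b=f$; if $t=b$, take $c_b=\min(\gamma,f)$; in both cases let the other costs be large constants. So the stopping values determine the law of $\pp^1_t(f)$. These $f$ form a vector space, and the first claim follows from the Cram\'er--Wold theorem.

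For the second claim we may assume $T=\{1,\dots,N\}$, by Lemma~\ref{lem:window}. We use a variant of the information process of \cite{BBP}. Put $J_N:=X$ and $J_t:=\Law(J_{t+1}|\F_t)$, with values in $E_N:=\X$ and $E_t:=\Pc(E_{t+1})$. The process $J$ is Markov with respect to $(\F_t)$, with kernels that do not depend on $\fp X$, and $X_t$ is a fixed Borel function of $J_t$. Hence $\Law(J_1)$ determines $\fp X$.

Let $\mathcal S_N:=C_b(\X)$. For $t<N$ let $\mathcal S_t\subseteq C_b(E_t)$ consist of the functions
\begin{equation}\label{eq:S}
 \varphi(m)=\min\Big(\gamma,\sum_{i=1}^l\lambda_i\,m(\varphi_i)\Big),\qquad\gamma\in\R,\quad l\in\N,\quad\lambda_i\ge0,\quad\varphi_i\in\mathcal S_{t+1}.
\end{equation}
We prove two statements by backward induction. Both are clear for $t=N$.

\emph{For $\varphi\in\mathcal S_t$, the variable $\varphi(J_t)$ is the Snell envelope at time $t$ of some bounded continuous costs $c_s(X_{1:s},U_{t+1:s})$, $s\ge t$.}
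Let $c^i$ be such costs for the $\varphi_i$ in \eqref{eq:S}. Choose continuous $h_i\ge0$ on $[0,1]$ with disjoint supports and integrals $\lambda_i$. Put $c_t:=\gamma$, and $c_s:=\sum_ih_i(U_{t+1})c^i_s$ for $s>t$. The factors $h_i(U_{t+1})$ are known at time $t+1$, and at most one of them is nonzero. So the Snell envelope at time $t+1$ is $\sum_ih_i(U_{t+1})\varphi_i(J_{t+1})$. Its conditional expectation at time $t$ is $\sum_i\lambda_iJ_t(\varphi_i)$, as required.

\emph{A probability on $E_t$ is determined by the integrals of the functions in $\mathcal S_t$.}
By induction, the continuous maps $m\mapsto m(\varphi)$, $\varphi\in\mathcal S_{t+1}$, separate the points of $E_t$. By the Lindel\"of property a sequence $\varphi_1,\varphi_2,\dots$ suffices, and the corresponding maps generate the Borel $\sigma$-algebra. The integrals of \eqref{eq:S} determine the law of $\sum_{i\le l}\lambda_im(\varphi_i)$ for all $\lambda_i\ge0$. They thus determine the Laplace transform of the bounded vector $(m(\varphi_i))_{i\le l}$ on the positive orthant, and hence its law.

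For $t=1$, the two statements show that the stopping values with noise determine $\Law(J_1)$.
\end{proof}

\subsection{Postponed proofs of Section \ref{sec:intro}}

\begin{proof}[Proof of Lemma \ref{lem:fibre}]
Let $O\supseteq[\fp X]_\tau$ be $\tHK$-open. Its complement is covered by the $\tHK$-open sets $\{\varphi\ne\varphi(\fp X)\}$, $\varphi\in\Phi$. By Lemma~\ref{lem:compact} and the Lindel\"of property, countably many $\varphi_1,\varphi_2,\dots$ suffice. Suppose that $O$ is not a $\tau$-neighbourhood of $\fp X$. Then there are $\fp X^k\notin O$ with $\varphi_j(\fp X^k)\to\varphi_j(\fp X)$ for all $j$ and $\Law(X^k_t)\to\Law(X_t)$ for all $t$. Lemma~\ref{lem:compact} gives a $\tHK$-limit point $\fp Y\notin O$. It satisfies $\varphi_j(\fp Y)=\varphi_j(\fp X)$ for all $j$, a contradiction.

The last assertion follows because $\tHK$ is Hausdorff and every $\tau$-neighbourhood of $\fp X$ contains the fibre.
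\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
Causal couplings restrict to causal couplings on finite intervals. So $\tHK\subseteq\tau_\SCW$ by Theorem~\ref{thm:known} and Lemma~\ref{lem:window}.

Under a bicausal coupling on a finite interval, both Snell envelopes can be computed in the joint filtration. The stopping values therefore differ by at most $\E[\max_t|c_t(X)-c_t(Y)|]$. The coupling stays bicausal if the same independent noise is attached to both processes. By Theorem~\ref{thm:known} and Lemma~\ref{lem:window}, the stopping values with noise are thus $\tHK$-continuous. Hence $\tOS\subseteq\tOS^+\subseteq\tHK$.

The choice $a=b=t$ shows that $\Law(X_t)$ is $\tOS$-continuous, so Lemma~\ref{lem:fibre} applies to both stopping topologies. With Proposition~\ref{prop:OS} it gives $\tOS^+=\tHK$. It also gives $\tH\subseteq\tOS$, because a $\tH$-open set is $\tHK$-open and contains the $\tOS$-fibre of each of its points. This proves \eqref{eq:chain}.

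If $T$ has a minimum $a$, then $\AW=\AW_{\ge a}$, and \eqref{eq:defect} follows from Lemma~\ref{lem:window}. Otherwise the remaining assertions are Proposition~\ref{prop:defect} and Lemma~\ref{lem:standard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item \ref{it:HK} follows from Theorem~\ref{thm:FP}, since $\tHK$ and $\tau_\AW$ are metrizable. The topologies $\tau$ in \ref{it:rank}--\ref{it:M} satisfy the assumptions of Lemma~\ref{lem:fibre}, and $\tau\subseteq\tHK\subseteq\tau_\AW$. So $\fp X\in\Ag(\tau)$ if and only if $\fp X$ is standard and $[\fp X]_\tau=\{\fp X\}$. Now apply Propositions~\ref{prop:rank}, \ref{prop:H} and~\ref{prop:M}.

For \ref{it:CW}, let $\fp X$ be plain and standard, and take causal couplings from $\fp X$ to $\fp X^k$ whose costs tend to $0$. Let $f$ be bounded and Lipschitz on $\X_{t+1}$. By plainness and causality there is a bounded Borel function $g$ with
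\[
 K_t(f)=g(X_{\le t})=\E[f(X_{t+1})|\F_t\vee\F^k_t].
\]
For every bounded Lipschitz function $\tilde g$, Jensen's inequality gives
\begin{align*}
 \E\big|K^k_t(f)-\tilde g(X^k_{\le t})\big|
 &\le\E\big|\E[f(X^k_{t+1})|\F_t\vee\F^k_t]-\tilde g(X^k_{\le t})\big|\\
 &\le\E\big|g(X_{\le t})-\tilde g(X_{\le t})\big|+o(1).
\end{align*}
Approximating $g$ by $\tilde g$ in $L^1$, we get $\E|K^k_t(f)-K_t(f)|\to0$. Hence $\fp X^k\to\fp X$ in $\tM^\infty$, and by \ref{it:M} also in $\tau_\AW$. As $\tau_\CW$ is first countable, $\fp X\in\Ag(\tau_\CW)$.

Conversely, let $\fp X\in\Ag(\tau_\CW)$. If $\fp X^\circ$ denotes $X$ with its natural filtration, then $\CW(\fp X,\fp X^\circ)=0$. So $\fp X=\fp X^\circ$ is plain. If $T$ is unbounded below, let $\fp X^a$ arise from $\fp X$ by replacing, for all $t\le a$, the value $X_t$ by $o_t$ and $\F_t$ by the trivial $\sigma$-algebra. Then $\CW(\fp X,\fp X^a)\to0$ as $a\to-\infty$, and so $\AW(\fp X,\fp X^a)\to0$. Since $D_a(\fp X,\fp X^a)=\AW(\fp X,\fp X^a)$, inequality \eqref{eq:D} gives $v(\fp X)\le2\AW(\fp X,\fp X^a)$. Thus $\fp X$ is standard.
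\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By \eqref{eq:order} and \eqref{eq:chain}, $\tH$ is the coarsest and $\tau_\AW$ the finest topology in the first item, so this item follows from Theorem~\ref{thm:main}. For the second, note that $\tM^n\subseteq\tH$, and that conditions \ref{it:M} and \ref{it:CW} together say that $\fp X$ is $n$-th order Markov.

In the third item, sufficiency is clear. Assume that the traces coincide, and let $B$ be a closed $\AW$-ball of positive radius around $\fp X\in\mathcal D$. There is a $\tau$-open set $O\ni\fp X$ with $O\cap\mathcal D\subseteq B$. As $O$ is $\tau_\AW$-open, it lies in the $\tau_\AW$-closure of $O\cap\mathcal D$, and hence in $B$. So $\fp X\in\Ag(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Let $\fp X$ be the constant path given by one fair coin in $\{0,1\}$. Let $\fp X^a$ be $0$ up to time $a$ and equal to the coin afterwards. With their natural filtrations these processes are Markov, and $\fp X^a\to\fp X$ in $\tHK$ as $a\to-\infty$, by Lemma~\ref{lem:window}. Under a causal coupling from $\fp X^a$ to $\fp X$ the two coins are independent. So $\SCW(\fp X,\fp X^a)\ge\frac12$, and the first inclusion is strict.

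For the second inclusion we use that bicausality forces independence when information arrives at disjoint times. A related effect in continuous time is noted in \cite{BBPSZ}. By Vershik \cite{Ve}, see also \cite{ES}, there is a countably generated filtration $(\V_j)_{j\le0}$ that has trivial tail $\bigcap_j\V_j$ and is not standard. Let $V_j$ be $[0,1]$-valued and generate $\V_j$. There is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
 \E|V_0-V_0'|\ge\kappa
\end{equation}
for all bicausal couplings of $(\V_j)$ with itself that are independent at some time. Otherwise, the monotone class argument of Lemma~\ref{lem:standard} would show that $(\V_j)$ is I-cosy.

Split the negative integers into consecutive intervals $\dots,B_{-2},B_{-1}$, where $B_j$ has $2m_j$ points and $m_j:=2^{|j|}$. Let the $\iota_j$, $j<0$, be uniform on $\{0,\dots,m_j-1\}$, independent of each other and of $V$. We reveal $V_j$ at the even time $\theta_j:=\min B_j+2\iota_j$, and $V_0$ at $\theta_0:=0$. Thus we put
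\[
 j(t):=\max\{j:\theta_j\le t\},\qquad\F_t:=\sigma(\iota)\vee\sigma(V_{j(t)}).
\]
Let $X_0:=V_0$. For $t\in B_j$, let $X_t$ be the image of $(\iota_j,\dots,\iota_{-1},V_{j(t)})$ under a fixed Borel injection into $[0,1]$. Then $X_t$ determines $j(t)$, $j(t+1)$, $V_{j(t)}$ and the $\iota_i$ that enter $X_{t+1}$. So $\fp X$ is Markov. Define the Markov process $\fp X^k$ in the same way, but with the odd times $\theta_j+1$ in place of $\theta_j$ for $j\le-k$.

We first show that $\SCW(\fp X,\fp X^k)\to0$. Building both processes from the same $(\iota,V)$ gives a causal coupling from $\fp X$ to $\fp X^k$, in which the paths agree after $B_{-k}$. For the other direction, build $\fp X^k$ from $(\iota,V)$. Put $\iota'_j:=\iota_j+1\bmod m_j$ for $j\le-k$, and $\iota'_j:=\iota_j$ otherwise. The event
\[
 A:=\{\iota_j<m_j-1\text{ for all }j\le-k\}
\]
has probability at least $1-2^{1-k}$. Let $V':=V$ on $A$ and $V':=\tilde V$ off $A$, where $\tilde V$ is a copy of $V$ independent of $(\iota,V)$. Then $(\iota',V')\sim(\iota,V)$, and we build $\fp X$ from $(\iota',V')$. On $A$, this copy of $\fp X$ reveals no $V_j$ earlier than $\fp X^k$ does. Hence its $\sigma$-algebra at time $t$ is contained in $\F^k_t\vee\sigma(\tilde V)$, and the coupling is causal from $\fp X^k$ to $\fp X$. On $A$ the paths again agree after $B_{-k}$. So the costs of both couplings tend to $0$.

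Now take any bicausal coupling of $\fp X$, built from $(\iota,V)$, and $\fp X^k$, built from $(\iota',V')$. For $\xi\in L^\infty(\V_0)$ and $\eta\in L^\infty(\V'_0)$, the processes
\[
 M_t:=\E[\xi|\F_t],\qquad M'_t:=\E[\eta|\F^k_t]
\]
are martingales in the joint filtration. At $t=\max B_j$ they equal $\E[\xi|\V_j]$ and $\E[\eta|\V'_j]$. So $(\V_j)$ and $(\V'_j)$ are bicausally coupled.

If $\xi$ is $\V_{-k}$-measurable and $\eta$ is $\V'_{-k}$-measurable, then $M$ moves only at even times and $M'$ only at odd times. Hence $MM'$ is a martingale. By triviality of the tail, it tends to $\E[\xi]\E[\eta]$ as $t\to-\infty$, and so $\E[\xi\eta]=\E[\xi]\E[\eta]$. Thus $\V_{-k}$ and $\V'_{-k}$ are independent, and \eqref{eq:kappa} gives $\AW(\fp X,\fp X^k)\ge\kappa$ for all $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
By \cite{BPSZ}, the topology $\tHK$ is Polish, and a set of filtered processes is relatively compact if and only if the set of their laws is. The map $\fp X\mapsto\Law(\pp^r)$ is $\tHK$-continuous. Convergence of $\Law(\pp^r)$ implies that of $\Law(X)$, because $\pp^{j+1}_1=\delta_{\pp^j}$ and evaluation at time $1$ is continuous in the topology used in \cite{BPSZ}. The convergence property in the proposition therefore holds if and only if $\fp X$ is the only filtered process with its law of $\pp^r$.

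The proof of Proposition~\ref{prop:rank} now applies with $(\G_t)$ and $(\Hc_t)$ replaced by their usual augmentations, since a bounded right-continuous martingale remains a martingale under this operation.
\end{proof}

\end{document}
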